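\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathfrak C}
\def\A{{\bf A}}
\def\one{{\bf 1}}
\def\ve{\varepsilon}
\def\ord{\operatorname{ord}}
\def\pf{\noindent{\bf Proof:} }
\def\qed{\hfill$\square$\medskip}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\begin{center}
{\LARGE\bf Two-weight inequalities characterize\\[4pt] fractional integrals of product type}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all kernels $\prod_j|P_j(x-y)|^{-s_j}$, with $P_j$ real polynomials, whose $L^p\to L^q$ norm between arbitrary measures is controlled by a Muckenhoupt characteristic for every $p<q$. They are exactly the kernels of product type. For every other such kernel the control fails in a neighborhood of $p=q$ that depends only on the dimension. We also determine the exponents for which the control holds for all kernels on $\R^N\times\R^N$ definable in an o-minimal structure: they are given by $q>Np$ or $p'>Nq'$.
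\end{abstract}

\section{Introduction}

Let $1<p,q<\infty$, with conjugate exponents $p',q'$. Let $\omega,\sigma$ be $\sigma$-finite Borel measures on $\R^N$. For a Borel kernel $K$ with values in $[0,\infty]$, denote by $\|K\|$ the best constant in
\begin{equation}\label{norm}
\left\{\int\left(\int K(x,y)f(y)\,d\sigma(y)\right)^qd\omega(x)\right\}^{1/q}\le\|K\|\left\{\int f^p\,d\sigma\right\}^{1/p},\qquad f\ge0 .
\end{equation}
The first case to be understood was the Riesz kernel with power weights, by Hardy and Littlewood \cite{HL} on the line and by Stein and Weiss \cite{SW} in general.

\medskip
\noindent{\bf Theorem A: Stein and Weiss (1958)} {\it Let $K=|x-y|^{\alpha-N}$ with $0<\alpha<N$, and let $d\omega=|x|^{-\gamma q}dx$, $d\sigma=|y|^{-\delta p'}dy$. For $p\le q$ we have $\|K\|<\infty$ provided that}
\[
\gamma<\frac Nq,\qquad\delta<\frac N{p'},\qquad\gamma+\delta\ge0,\qquad\frac\alpha N=\frac1p-\frac1q+\frac{\gamma+\delta}N .
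\]

For general weights, these constraints are replaced by a condition of Muckenhoupt type. Put
\[
u_{c,h}(x)=h^{-1/2}\,(h+|x-c|),\qquad h>0,
\]
so that $|x-y|\le u_{c,h}(x)\,u_{c,h}(y)$. The next result \cite{SaWh} builds on an idea of Gabidzashvili and Kokilashvili.

\medskip
\noindent{\bf Theorem B: Sawyer and Wheeden (1992)} {\it Let $K=|x-y|^{\alpha-N}$ and $p<q$. For every pair of weights,}
\begin{equation}\label{tails}
\|K\|\approx\sup_{c,h}\big\|u_{c,h}^{\alpha-N}\big\|_{L^q(\omega)}\big\|u_{c,h}^{\alpha-N}\big\|_{L^{p'}(\sigma)} .
\end{equation}

$\diamond$ {\small The letter $\C$ stands for a positive constant that may depend on the kernel and on $p,q$, but never on the measures. We set $0\cdot\infty=0$.}

\medskip
The right side of (\ref{tails}) is a supremum of norms of rank one kernels lying below $K$. The same is true of Muckenhoupt's condition for the Hardy operator, and of the usual conditions over cubes or rectangles. We therefore define the {\it Muckenhoupt characteristic} of an arbitrary kernel by
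\begin{equation}\label{A}
\A(K)=\sup\Big\{\|a\|_{L^q(\omega)}\|b\|_{L^{p'}(\sigma)}~:~a(x)b(y)\le K(x,y)\ \text{ for all }x,y\Big\},
\end{equation}
where $a,b\ge0$ are finite Borel functions. By duality, $\A(K)\le\|K\|$. If $\A(K)$ fails to control $\|K\|$, then so does every condition of this kind.

On a product space $\R^N=\R^{N_1}\times\cdots\times\R^{N_n}$, the strong fractional integral has the kernel
\begin{equation}\label{strong}
K(x,y)=\prod_{i=1}^n|x_i-y_i|^{\alpha_i-N_i},\qquad0<\alpha_i<N_i .
\end{equation}
Wang \cite{W} proved that for power weights and $p\le q$ it is bounded exactly when its characteristic over rectangles is finite. The case $n=2$ is due to Sawyer and Wang \cite{SaWa}, who also showed that this characteristic is insufficient for general weights. (A counterexample for the version with tails is withdrawn in a footnote of \cite{SaWa}.) Sufficiency is known under reverse doubling or bump hypotheses, by Tanaka and Yabuta \cite{TY} and Sawyer and Wang \cite{SaWa2}. For arbitrary weights, criteria of Muckenhoupt type have been found for particular classes of kernels, for instance by Oinarov \cite{O} on the line and by Stepanov and Ushakova \cite{SU} for the two-dimensional Hardy operator.

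In this paper we ask for which kernels, and for which exponents, Theorem B remains true. Among fractional integrals with polynomial singularities, its validity for all $p<q$ turns out to characterize the product structure.

\section{Statement of main results}

Let $P_1,\dots,P_n$ be nonzero real polynomials on $\R^N$, and consider
\begin{equation}\label{K}
K(x,y)=\prod_{j=1}^n|P_j(x-y)|^{-s_j},\qquad s_j>0 .
\end{equation}
Given affine coordinates $\ell=(\ell_1,\dots,\ell_N)$ on $\R^N$, expand a polynomial as $P=\sum_\beta c_\beta\ell^\beta$ and put $P_\ell=\sum_\beta|c_\beta\ell^\beta|$. Clearly $|P|\le P_\ell$. We say that $P$ is {\it of product type} if there are finitely many affine coordinate systems $\ell^1,\dots,\ell^m$ and $c>0$ such that
\begin{equation}\label{type}
|P(z)|\ge c\min_{1\le k\le m}P_{\ell^k}(z),\qquad z\in\R^N .
\end{equation}
We say that $P$ {\it degenerates} to a nonzero polynomial $Q$ on $\R^d$ if $Q=\lim_kc_k\,P\circ T_k$ for some real numbers $c_k$ and injective affine maps $T_k:\R^d\to\R^N$.

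The kernel (\ref{K}) has an explicit family of rank one minorants. Write $P_j(x-y)=\Phi_j(x)\cdot\Psi_j(y)$, where $\Phi_j(x)\in\R^{r_j}$ lists the monomials of degree at most $\deg P_j$. Both $\Phi_j$ and $\Psi_j$ have a nonzero constant component. Define
\begin{equation}\label{sharp}
\A^\sharp(K)=\sup_{G_j\in GL(r_j,\R)}\Big\|\prod_j|G_j\Phi_j|^{-s_j}\Big\|_{L^q(\omega)}\Big\|\prod_j|G_j^{-T}\Psi_j|^{-s_j}\Big\|_{L^{p'}(\sigma)} .
\end{equation}
By the Cauchy--Schwarz inequality, $\A^\sharp(K)\le\A(K)$.

\medskip
\noindent{\bf Theorem B*:} {\it Let $K$ be given by (\ref{K}). The following are equivalent.

\smallskip
{\bf 1.} Every $P_j$ is of product type.

\smallskip
{\bf 2.} No $P_j$ degenerates to a polynomial that vanishes on a moment curve $(t,t^2,\dots,t^d)$, $d\ge2$.

\smallskip
{\bf 3.} For all $1<p<q<\infty$ and all measures $\omega,\sigma$,
\[
\A^\sharp(K)\le\A(K)\le\|K\|\le\C\,\A^\sharp(K).
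\]

{\bf 4.} For at least one pair $p,q$ with
\begin{equation}\label{strip}
\frac{N(N+1)}2\left(\frac1p-\frac1q\right)<\min\left\{\frac1p,\frac1{q'}\right\},
\end{equation}
$\A(K)<\infty$ implies $\|K\|<\infty$ for all measures $\omega,\sigma$.}

\begin{remark}
A positive combination of even monomials in any one coordinate system is of product type. So Theorem B extends to (\ref{strong}), to flag kernels such as $|z_1|^{-a}(|z_1|^4+|z_2|^2)^{-b}$, and to any product of negative powers of distances to affine subspaces. For (\ref{strong}) and $p<q$ we obtain, with no side condition on the measures,
\begin{equation}\label{rect}
\|K\|\approx\sup_{c_i,h_i}\Big\|\prod_iu_{c_i,h_i}^{\alpha_i-N_i}(x_i)\Big\|_{L^q(\omega)}\Big\|\prod_iu_{c_i,h_i}^{\alpha_i-N_i}(y_i)\Big\|_{L^{p'}(\sigma)} .
\end{equation}
Theorem B does not extend to kernels singular on a sphere in $\R^N$, $N\ge2$, or on a light cone in $\R^N$, $N\ge3$, however weak the singularity. It also fails for $P=(z_2-z_1^2)^2+z_1^6$, which vanishes at a single point.
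\end{remark}

Our second result shows what survives without any product structure. A set or function is {\it tame} if it is definable in an o-minimal expansion of the real field, which is arbitrary but fixed; see \cite{DM}. A tame kernel may equal $\infty$ on a tame set. One such structure contains every function obtained from polynomials, $\exp$, $\log$, real powers and real analytic functions on compact cubes by finitely many algebraic operations, compositions and case distinctions by inequalities. No translation invariance is assumed.

\medskip
\noindent{\bf Theorem B**:} {\it For $N\ge1$ and $1<p,q<\infty$, the following are equivalent.

\smallskip
{\bf 1.} $q>Np$ or $p'>Nq'$.

\smallskip
{\bf 2.} For every tame kernel $K$ on $\R^N\times\R^N$, we have $\|K\|\le\C\,\A(K)$ for all measures $\omega,\sigma$.

\smallskip
{\bf 3.} For every tame kernel $K$ on $\R^N\times\R^N$ and all measures $\omega,\sigma$, $\A(K)<\infty$ implies $\|K\|<\infty$.}

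\begin{remark}
For $N=1$ this characterizes (\ref{norm}) for every tame kernel and all $p<q$. In general, the excluded points $(\frac1p,\frac1q)$ with $p\le q$ form the closed triangle with vertices $(0,0)$, $(1,1)$, $(\frac N{N+1},\frac1{N+1})$. This is the region in which spherical averages map $L^p$ to $L^q$ \cite{L}. We do not characterize (\ref{norm}) for $p=q$. For an individual kernel (\ref{K}) that is not of product type, we do not locate the exact threshold between (\ref{strip}) and this triangle.
\end{remark}

The dichotomy in Theorem B* has a combinatorial relative: the almost linear incidence bounds for semilinear graphs, and their link with the absence of a definable field, found by Basit, Chernikov, Starchenko, Tao and Tran \cite{BCSTT}.

\medskip
\noindent{\bf Sketch of Proof:} In section 3 we attach a measure $\pi$ on $\R^N\times\R^N$ to a nearly extremal pair of functions. We show that when $p<q$, most of $\pi$ lies on boundedly many sets $A\times B$ on which a kernel of product type is comparable to a rank one kernel.

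Section 4 contains the necessity arguments. A polynomial that is not of product type degenerates along a moment curve, and a lattice adapted to that curve violates Theorem B. A single example excludes the triangle in Theorem B**.

In section 5 we prove that for a tame kernel and $q>Np$ the density of $\pi$ has a power-decaying tail. The two theorems are assembled in sections 6 and 7.

\section{Rectangle decomposition}

From now on a {\it rectangle} is any product $A\times B$ of Borel sets. A {\it coupling} consists of Borel probability measures $\mu,\nu$ on two Euclidean spaces and a measure $\pi$ on their product such that
\begin{equation}\label{coupling}
\pi(A\times B)\le\mu(A)^{1/q'}\nu(B)^{1/p}\qquad\text{for every rectangle.}
\end{equation}
Suppose $0<\|K\|<\infty$. Choose $f,g\ge0$ with $\|f\|_{L^p(\sigma)}=\|g\|_{L^{q'}(\omega)}=1$ and $\iint Kgf\,d\omega\,d\sigma\ge\frac12\|K\|$. Then
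\begin{equation}\label{gibbs}
d\mu=g^{q'}d\omega,\qquad d\nu=f^pd\sigma,\qquad d\pi=\|K\|^{-1}K(x,y)\,g(x)f(y)\,d\omega(x)\,d\sigma(y)
\end{equation}
is a coupling, as one sees by testing on $f\one_B$ and $g\one_A$. The total mass of $\pi$ is at least $\frac12$.

A kernel $K$ is {\it $\Lambda$-split} on a rectangle if it is identically $0$ there, or identically $\infty$, or
\[
a(x)b(y)\le K(x,y)\le\Lambda\,a(x)b(y)
\]
there, with $a,b$ positive finite Borel functions. We call $K$ {\it splittable} if for each $\ve>0$ there is $\Lambda(\ve)$ with the following property. For every coupling, all but $\ve$ of the mass of $\pi$ is covered by at most $\Lambda(\ve)$ rectangles on which $K$ is $\Lambda(\ve)$-split.

\begin{lemma}\label{split}
Let $p<q$.

{\rm(i)} If $K$ is splittable and $\xi,\zeta$ are Borel maps, then $K(\xi(x),\zeta(y))$ is splittable with the same $\Lambda(\cdot)$.

{\rm(ii)} Products, nonzero real powers and sums of splittable kernels are splittable, and so are kernels comparable to them. The new $\Lambda(\cdot)$ depends only on the old ones, on $p,q$, and on the power or the constant of comparison.

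{\rm(iii)} The kernels $\one_{s>t}$ and $|s-t|$ on $\R\times\R$ are splittable.
\end{lemma}

\pf The image of a coupling under $(\xi,\zeta)$ is a coupling, which gives (i). Powers and comparable kernels are immediate. For products, intersect the rectangles.

Next we cut the line into pieces of equal mass, as in the lemma of Christ and Kiselev \cite{CK}. Given a coupling on $\R\times\R$ and $m\ge1$, choose fewer than $2m$ points such that each complementary open interval $I$ has $(\mu+\nu)(I)\le1/m$. By (\ref{coupling}),
\[
\sum_I\pi(I\times I)\le2m\cdot m^{-1/q'-1/p}=2m^{-(1/p-1/q)},
\]
which is small for large $m$. The chosen points and the intervals partition $\R$. On every product of two pieces, other than the squares $I\times I$, the sign of $s-t$ is constant. Hence $\one_{s>t}$ is splittable.

Now consider a sum $K_1+K_2$. Cover all but $\ve/2$ of $\pi$ by a bounded number $M$ of rectangles on which both kernels are split. If one of them is $0$ or $\infty$ on such a rectangle, the sum is split there. Otherwise $K_i\approx a_i(x)b_i(y)$. Apply (i) to $\one_{s>t}$ with $s=a_1(x)/a_2(x)$, $t=b_2(y)/b_1(y)$ and error $\ve/2M$. On each resulting subrectangle one of $a_1b_1$, $a_2b_2$ dominates the other throughout, so the sum is split.

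Finally, on each of the retained products of two pieces we have $|s-t|=|s-c|+|t-c|$ for one of the chosen points $c$. The kernels $|s|$ and $|t|$ are each split on two rectangles covering the plane, so $|s|+|t|$ is splittable. By (i) its translates are splittable uniformly in $c$. Intersecting the rectangles proves (iii). \qed

We shall also use the following form of John's ellipsoid theorem.

\begin{lemma}\label{john}
Let $U,V\subset\R^r$ be bounded, with $|u\cdot v|\le1$ for $u\in U$, $v\in V$. There is $G\in GL(r,\R)$ such that $|Gu|\le1$ on $U$ and $|G^{-T}v|\le\sqrt r$ on $V$.
\end{lemma}

\pf Let $D$ be the closed convex hull of $U$, $-U$ and a ball about $0$ so small that $|w\cdot v|\le1$ for $w\in D$, $v\in V$. By John's theorem, some $GD$ lies between the balls of radii $r^{-1/2}$ and $1$. Then $|G^{-T}v|=\sup_{|w|\le1}|G^{-1}w\cdot v|\le\sqrt r$. \qed

\section{Necessary constraints}

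A tuple $(P_1,\dots,P_n)$ degenerates to $(Q_1,\dots,Q_n)$ if each $P_j$ degenerates to $Q_j$ along the same maps $T_k$. By a diagonal argument, degeneration is transitive. A degeneration of one $P_j$ extends to the whole tuple: translate each $T_k$ very slightly so that no $P_i\circ T_k$ vanishes identically, normalize, and pass to a subsequence.

\begin{prop}\label{curve}
A nonzero polynomial $P$ that is not of product type degenerates to a polynomial on some $\R^d$, $2\le d\le N$, which vanishes on the moment curve.
\end{prop}

\pf Since (\ref{type}) fails, the sets $\{z:|P(z)|<\ve P_\ell(z)\}$, indexed by all $\ell$ and $\ve>0$, have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $\R^N$ containing them all.

We first choose coordinates adapted to $\mathcal U$. Let $V_0$ be the space of affine functions that vanish on a set of $\mathcal U$. For affine $f,g\notin V_0$ the limit $\lim_{\mathcal U}|f/g|\in[0,\infty]$ exists. Say that $f,g$ have the same size if it lies in $(0,\infty)$. Functions of distinct sizes are linearly independent modulo $V_0$, so there are finitely many sizes. If $f,g$ have the same size and $c=\lim_{\mathcal U}f/g$, then $f-cg$ lies in $V_0$ or has smaller size. Hence any set of representatives of the sizes is a basis modulo $V_0$. Take representatives $1,\ell_1,\dots,\ell_d$, and add a basis $\ell_{d+1},\dots,\ell_N$ of $V_0$. Then $\ell$ is an affine coordinate system.

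We can now pick points $z_k$ with $|P(z_k)|<P_\ell(z_k)/k$ and $\ell_i(z_k)=0$ for $i>d$, such that the numbers $r_{k0}=1$ and $r_{ki}=\ell_i(z_k)$, $1\le i\le d$, are nonzero and
\begin{equation}\label{sizes}
\big|\log|r_{ki}|-\log|r_{ki'}|\big|\longrightarrow\infty,\qquad0\le i<i'\le d .
\end{equation}
Let $T_ku$ be the point with $\ell$-coordinates $(r_{k1}u_1,\dots,r_{kd}u_d,0,\dots,0)$. The absolute values of the coefficients of $P\circ T_k/P_\ell(z_k)$ sum to $1$. So a subsequence converges to a polynomial $Q\ne0$, and $Q(1,\dots,1)=0$. In particular $Q$ has at least two monomials.

Put $\lambda_k=(\log|r_{ki}|)_{1\le i\le d}$. If $u^\beta$ and $u^{\beta'}$ occur in $Q$, then $\lambda_k\cdot(\beta-\beta')$ is bounded. Thus $\lambda_k$ stays within bounded distance of the subspace orthogonal to all these differences. By (\ref{sizes}), that subspace contains a vector $\gamma$ with distinct nonzero entries. This forces $d\ge2$. Since $\gamma\cdot\beta$ is the same for all monomials of $Q$, the polynomial $Q$ vanishes on the curve $c(t)=(e^{\gamma_1t},\dots,e^{\gamma_dt})$.

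The vectors $c'(0),\dots,c^{(d)}(0)$ are independent, by Vandermonde's determinant. Let
\[
S_\rho u=c(0)+\sum_{i=1}^d\rho^iu_i\,\frac{c^{(i)}(0)}{i!} .
\]
Taylor's formula gives $S_\rho^{-1}c(\rho t)\to(t,\dots,t^d)$ as $\rho\to0$. Any limit point of the normalized polynomials $Q\circ S_\rho$ therefore vanishes on the moment curve. \qed

The next construction is modeled on the grids that show the sharpness of the Szemer\'edi--Trotter theorem \cite{E}. The additional difficulty is that the singular set may be much larger than the moment curve, and may contain many lines.

\begin{prop}\label{lattice}
Suppose that condition 2 of Theorem B* fails and that $p,q$ satisfy (\ref{strip}). Then there are locally finite measures with $\A(K)<\infty$ and $\|K\|=\infty$.
\end{prop}

\pf The tuple $(P_j)$ degenerates to a tuple $(Q_j)$ on $\R^d$, $2\le d\le N$, one member of which vanishes on the moment curve.

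\medskip
{\bf Step One: gaining symmetry.} With the convention $z_0=1$, define affine maps of $\R^d$ by
\[
(g_tz)_j=\sum_{i=0}^j\binom jit^{j-i}z_i,\qquad(D_\rho z)_j=\rho^jz_j .
\]
Then $g_tg_{t'}=g_{t+t'}$ and $D_\rho g_t=g_{\rho t}D_\rho$, and the orbit of $0$ under the flow $g_t$ is the moment curve. Since $(g_tz)_1=z_1+t$, every $z$ is uniquely $g_tw$ with $w_1=0$.

Write $Q_j(g_tw)=\sum_\beta c_{j\beta}(t)w^\beta$, keeping only the nonzero polynomials $c_{j\beta}$. Give $w^\beta$ the weight $\sum_ii\beta_i$, and let $\kappa_j$ be the least weight that occurs. Choose $t_0$ at which no $c_{j\beta}$ vanishes. For $z=g_tw$, as $\rho\to0$,
\[
\rho^{-\kappa_j}Q_j(g_{t_0}D_\rho z)=\rho^{-\kappa_j}Q_j(g_{t_0+\rho t}D_\rho w)\longrightarrow\sum_{\text{weight }\kappa_j}c_{j\beta}(t_0)w^\beta=:R_j(z).
\]
So $(P_j)$ degenerates to $(R_j)$, where $R_j\circ g_t=R_j$ and $R_j\circ D_\rho=\rho^{\kappa_j}R_j$. The product $R=\prod_jR_j$ vanishes at $0$.

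\medskip
{\bf Step Two: an incidence matrix inside $K$.} Let $m_j=\ord_0R_j$ be the order of vanishing at $0$. We have $\ord_zR_j\le m_j$ near $0$, hence everywhere by dilation. The set
\[
\Sigma=\{z:\ord_zR_j=m_j\text{ for all }j\}
\]
is invariant under $g_t$ and $D_\rho$, and $0\in\Sigma\subset\{R=0\}$. Fix a neighborhood $U$ of $0$ and a nonempty open set $U'$ of vectors such that $|\partial_e^{m_j}R_j(z)|\approx1$ for $z\in U$, $e\in U'$ and all $j$.

Let $L\subset\R^d$ be finite. Choose $\rho$ with $D_\rho(L-L)\subset U$. Choose $e\in U'$ at which the lowest order Taylor forms of the $R_j$ at the points of $D_\rho(L-L)$ are all nonzero. Then for $x,y\in L$,
\begin{equation}\label{M}
M(x,y):=\lim_{\ve\to0^+}\ve^{\sum_js_jm_j}\prod_j\big|R_j\big(D_\rho(x-y)+\ve e\big)\big|^{-s_j}\approx\one_\Sigma(x-y),
\end{equation}
with constants independent of $L$. An affine map satisfies $T(u-u')=Tu-(Tu'-T0)$. Consequently $M$ is an entrywise limit of scalar multiples of finite submatrices of $K$.

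Use counting measures. On finite matrices $\|\cdot\|$ is continuous. The characteristic $\A(\cdot)$ is upper semicontinuous, as one sees by normalizing $\max a=\max b$ and using compactness. So if $\|M\|/\A(M)$ is unbounded as $L$ varies, then $\|K\|/\A(K)$ is unbounded over finitely supported measures for which both quantities are finite and positive.

\medskip
{\bf Step Three: the norm of $M$.} Let $B(H)=\{z\in\Z^d:|z_j|\le H^j\}$, and let $v(H)$ be the number of points $w\in\Sigma\cap B(H)$ with $w_1=0$. Since $1\le v(H)\le(3H)^{d^2}$, there are arbitrarily large integers $H$ for which
\[
v':=v(16H)\le16^{d^2+1}v,\qquad v:=v(H).
\]
Fix such an $H$, take $L=B(4H)$, and put $\tau=\frac1p-\frac1q$.

The points $g_tw$, with $w$ counted by $v$ and $t$ an integer in $[-H,H]$, are distinct and lie in $\Sigma\cap B(2H)$. Each of them equals $x-y$ for at least $|B(2H)|\ge\C^{-1}|L|$ pairs $x,y\in L$. Testing on constant functions gives
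\begin{equation}\label{lower}
\|M\|\ge\C^{-1}Hv\,|L|^{-\tau}.
\end{equation}

{\bf Step Four: the characteristic of $M$.} We have $L-L\subset B(8H)$, and $g_{-z_1}z\in B(16H)$ for $z\in B(8H)$. Hence $\Sigma\cap(L-L)$ lies on at most $v'$ orbits of the flow, and has at most $17Hv'$ points. Let $A,B\subset L$ be nonempty with $A-B\subset\Sigma$. Then $|A|,|B|\le17Hv'$. We claim that
\begin{equation}\label{claim}
\min\{|A|,|B|\}\le2\Delta v',\qquad\Delta=d\deg R .
\end{equation}
If all points of $B$ have the same first coordinate, then for $a\in A$ the set $a-B$ meets each orbit at most once, so $|B|\le v'$.

Otherwise take $b,b'\in B$ with $b_1\ne b_1'$, and suppose $|A|>2\Delta v'$. The set $A$ is covered by $v'$ orbits of the flow $z\mapsto b+g_t(z-b)$, and also by $v'$ orbits of the corresponding flow for $b'$. Whenever one of these $2v'$ orbits contains between $1$ and $\Delta$ remaining points of $A$, delete those points. At most $2\Delta v'$ points are deleted. We are left with a nonempty set $A_0$ such that every orbit of either flow which meets $A_0$ does so in more than $\Delta$ points.

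Let $\mathcal V$ be the space of polynomials of degree at most $\deg R$ that vanish on $A_0$. It contains $R(\cdot-b)\ne0$. Along an orbit, any $F\in\mathcal V$ is a polynomial in $t$ of degree at most $\Delta$. So $F$ vanishes on every orbit through a point of $A_0$. It follows that $\mathcal V$ is invariant under the generators $X_b,X_{b'}$ of the two flows, where
\[
X_b=\big(e_1+J(z-b)\big)\cdot\nabla,\qquad Jz=(0,2z_1,3z_2,\dots,dz_{d-1}).
\]
Now $X_{b'}-X_b=\partial_{J(b-b')}$ and $[\partial_u,X_b]=\partial_{Ju}$. Since $b_1\ne b_1'$, the vectors $J^i(b-b')$, $1\le i<d$, span the hyperplane $z_1=0$. Thus $\mathcal V$ is invariant under $\partial_2,\dots,\partial_d$. For $F\in\mathcal V$, the formula for $X_bF$ then shows that $\partial_1F$ vanishes on $A_0$ as well. So $\mathcal V$ is closed under all derivatives, and contains a nonzero constant. This contradicts $A_0\ne\emptyset$ and proves (\ref{claim}).

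If $a(x)b(y)\le M(x,y)$ with $a,b\not\equiv0$, then by (\ref{M}) the supports $A,B$ of $a,b$ satisfy $A-B\subset\Sigma$, and $\max a\cdot\max b\le\C$. Since $\frac1q+\frac1{p'}=1-\tau$, we get $\A(M)\le\C\,v^{1-\tau}H^{\max\{1/q,1/p'\}}$. Together with (\ref{lower}),
\[
\frac{\|M\|}{\A(M)}\ge\C^{-1}H^{\min\{1/p,1/q'\}}\left(\frac v{|L|}\right)^\tau .
\]
Here $1\le v\le|L|\le\C H^{N(N+1)/2}$. By (\ref{strip}), the right side tends to infinity with $H$.

\medskip
{\bf Step Five: one pair of measures.} After multiplying by constants, we have finitely supported pairs $(\omega_k,\sigma_k)$, $k\ge1$, with characteristic at most $2^{-k}$ and norm at least $k$. Translating both measures of a pair changes neither quantity. Choose a direction in which the leading forms of all the $P_j$ are nonzero. At least one $P_j$ is nonconstant. So we can move the pairs successively so far out in this direction that, for $k\ne l$,
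\[
\omega_k(\R^N)^{1/q}\,\sigma_l(\R^N)^{1/p'}\max_{\operatorname{supp}\omega_k\times\operatorname{supp}\sigma_l}K\le2^{-k-l}.
\]
Let $\omega=\sum\omega_k$ and $\sigma=\sum\sigma_k$. Then $\|K\|=\infty$. On the other hand, every minorant satisfies
\[
\|a\|_{L^q(\omega)}\|b\|_{L^{p'}(\sigma)}\le\sum_{k,l}\|a\|_{L^q(\omega_k)}\|b\|_{L^{p'}(\sigma_l)}\le2 .
\]
\qed

\begin{prop}\label{triangle}
Let $q\le Np$ and $p'\le Nq'$. Let $K=|1-x\cdot y|^{-1}$, and let $\omega=\sigma$ be Lebesgue measure on the ball $|x|\le2$. Then $\A(K)<\infty$ and $\|K\|=\infty$.
\end{prop}

\pf Since $\iint K\,d\omega\,d\sigma=\infty$, we have $\|K\|=\infty$. Let $a(x)b(y)\le K(x,y)$. By truncation, assume that $a,b$ are bounded and supported in the ball. Lemma \ref{john}, applied to the vectors $a(x)(1,x)$ and $b(y)(1,-y)$, gives $G$ with
\[
a(x)\le|G(1,x)|^{-1},\qquad b(y)\le\sqrt{N+1}\;|G^{-T}(1,-y)|^{-1}.
\]
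Computing the volume of half of the ellipsoid $|Gw|\le1$ in the coordinates $w=t(1,x)$, we find $\int_{\R^N}|G(1,x)|^{-N-1}dx=c_N/|\det G|$. Hence
\begin{equation}\label{apex}
\|a\|_{N+1}\|b\|_{N+1}\le\C .
\end{equation}
Also $\sigma\{y:|1-x\cdot y|\le t\}\le\C t$ for all $x$ and $t>0$, because for $t<\frac12$ this set misses the ball unless $|x|\ge\frac14$. Hence
\begin{equation}\label{corner}
\|a\|_\infty\|b\|_{L^{1,\infty}}\le\C .
\end{equation}
Interpolating between the norms in (\ref{apex}) and (\ref{corner}) gives $\|a\|_{r}\|b\|_{s}\le\C$ whenever $\frac Nr+\frac1s=1$ and $0<\frac1r\le\frac1s$.

The hypothesis says that $\frac Nq+\frac1{p'}\ge1$ and $\frac1q+\frac N{p'}\ge1$. By symmetry, assume $\frac1q\le\frac1{p'}$. Dividing $(\frac1q,\frac1{p'})$ by $\frac Nq+\frac1{p'}$ produces such a pair $(\frac1r,\frac1s)$ with $r\ge q$ and $s\ge p'$. H\"older's inequality on the ball finishes the proof. \qed

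\section{Decay estimate for the density}

\noindent{\bf Principal Lemma:} {\it Let $K$ be a tame kernel on $\R^N\times\R^N$ and let $q>Np$. Let $(\mu,\nu,\pi)$ be a coupling with $d\pi=h\,d\mu\,d\nu$, where
\[
h(x,y)=a(x)\,\min\{K(x,y),T\}\,b(y)
\]
for some $0<T<\infty$ and finite Borel functions $a,b\ge0$. Then
\begin{equation}\label{decay}
\pi\{h>\lambda\}\le\C\lambda^{-\ve},\qquad\lambda\ge1,
\end{equation}
where $\C$ and $\ve>0$ depend only on $K,p,q$.}

\medskip
We use the following standard facts \cite[section 4]{DM}, for any fixed $r$. A tame set is a finite disjoint union of $C^r$ cells, on which a given tame function may be taken to be $C^r$. The number of cells is bounded in a tame family. Cells are connected Borel sets. Every closed tame set is the zero set of a tame $C^r$ function.

The level sets $\{y:h(x,y)>\lambda\}$ depend on $N+1$ parameters, namely $x$ and $a(x)$. The point is that the small ones behave as if there were only $N$. For semialgebraic functions this is the theorem of Halperin and Sharir \cite{HS} and Sharir \cite{S} on envelopes. We adapt their charging argument, and the sampling method of Clarkson and Shor \cite{ClSh}, to tame functions.

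\begin{lemma}\label{env}
Let $F:\R^N\times\R^l\to\R$ be tame and $0<\theta\le1$. For any $z_1,\dots,z_m\in\R^l$ and $k\ge1$, the number of distinct sets
\[
\{i:F(x,z_i)>t\},\qquad(x,t)\in\R^{N+1},
\]
with at most $k$ elements is at most $\C k^{N+1}m^{N+\theta}$, where $\C$ depends only on $F$ and $\theta$.
\end{lemma}

\pf For each of these sets fix a point $(x,t)$ that produces it. By increasing $t$ slightly, we may assume $t\ne F(x,z_i)$ for all $i$.

\medskip
{\bf Step One: general position.} Partition $\R^{N+l}$ into $C^{N+1}$ cells $D$ on which $F$ is $C^{N+1}$. Each $D$ is a graph over an open set in some of the coordinates. So $F|_D$ extends to a tame $C^{N+1}$ function $F_D$ on an open tame set $U_D$ with $U_D\cap\overline D=D$. Let $f_D,u_D$ be tame $C^{N+1}$ functions whose zero sets are $\overline D$ and the complement of $U_D$. Let $\phi$ be a semialgebraic $C^{N+1}$ function equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Then
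\[
F_\eta=\sum_D\phi(f_D^2/\eta)\big(1-\phi(u_D^2/\eta)\big)F_D,\qquad\eta>0,
\]
is a tame family of $C^{N+1}$ functions. At any given point, $F_\eta=F$ for all small $\eta$.

Put $F_i(x)=F_\eta(x,z_i)+c_i$. For small $\eta$ and small $c_i$, each of our finitely many points still produces the same set. By Sard's theorem we can choose the $c_i$ so that, wherever several of the $F_i$ agree, their gradients are affinely independent. Then
\[
\Gamma_I=\{(x,t):t=F_i(x)\text{ for all }i\in I\}
\]
is a closed submanifold of $\R^{N+1}$ of codimension $|I|$, and is empty if $|I|>N+1$. Each $\Gamma_I$ is a disjoint union of at most $\kappa$ cells, where $\kappa$ depends only on $F$.

A {\it vertex} is a point of some $\Gamma_I$ with $|I|=N+1$; it determines $I$. Its {\it index} is the number of points of $\Gamma_I$ with larger $x_1$-coordinate, which is less than $\kappa$. For $E\subset\{1,\dots,m\}$, the {\it $E$-level} of $(x,t)$ is the number of $i\in E$ with $F_i(x)>t$. An {\it $E$-vertex} is a vertex with $I\subset E$. Let $V_j^k(E)$ be the number of $E$-vertices of index at most $j$ and $E$-level at most $k$. Thus $V_{-1}^k=0$.

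\medskip
{\bf Step Two: reduction to vertices.} Let $S$ be one of the sets being counted. Let $O$ be the nonempty closed set where $F_i(x)\ge t$ for $i\in S$ and $F_i(x)\le t$ for $i\notin S$. Choose $I$ of maximal size such that $\Gamma_I$ meets $O$. On $\Gamma_I\cap O$ the inequalities with $i\notin I$ are strict. So $\Gamma_I\cap O$ is open and closed in $\Gamma_I$, and contains a component of $\Gamma_I$. This component, together with $I$, determines $S\setminus I$. If $|I|=N+1$, it is a vertex of level at most $k$. The number of sets is therefore at most
\begin{equation}\label{sets}
\C m^N+2^{N+1}V_\kappa^k(\{1,\dots,m\}).
\end{equation}

{\bf Step Three: charging.} We claim that for integers $k\ge1$ and $0\le j\le\kappa$,
\begin{equation}\label{charge}
V_j^0(E)\le2\kappa\binom{|E|}N+\frac{N+1}k\,V_\kappa^k(E)+(N+1)\,V_{j-1}^k(E).
\end{equation}
Let $v\in\Gamma_I$ be counted on the left. For $i\in I$ define $w_i\in\R^N$ by $(\nabla F_i-\nabla F_{i'})\cdot w_i=1$ at $v$, for all $i'\in I\setminus\{i\}$. For a fixed $i_0\in I$, the $w_i$ with $i\ne i_0$ form the basis dual to $\nabla F_i-\nabla F_{i_0}$, and $w_{i_0}$ is minus their sum. Hence some $w_i$ has positive first coordinate. Fix such an $i$ and assign $v$ to $I'=I\setminus\{i\}$.

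The vector $w_i$ is the $x$-component of a tangent to the curve $\Gamma_{I'}$ at $v$, and $F_i(x)-t$ increases along this tangent. In particular the curve is a graph over $x_1$ near $v$. So the cell of $\Gamma_{I'}$ containing $v$ is either $\{v\}$ or a graph over an open interval of the $x_1$-axis. The first case accounts for at most $\kappa\binom{|E|}N$ vertices.

In the second case, follow the cell from $v$ in the direction of increasing $x_1$ for as long as $F_i(x)>t$. This traces a nonempty open arc $\gamma_v$, which contains no point of $E$-level $0$. Consequently the arcs of distinct vertices assigned to the same $I'$ are disjoint. The $E$-level along $\gamma_v$ starts at $1$. It changes only at $E$-vertices, and by at most $1$ each time. There are three possibilities.

(a) The arc contains at least $k$ $E$-vertices. The first $k$ of them have $E$-level at most $k$. Since a vertex lies on exactly $N+1$ curves $\Gamma_{I'}$, this happens for at most $\frac{N+1}kV_\kappa^k(E)$ vertices $v$.

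(b) The arc reaches the end of its cell. This happens at most once per cell, so for at most $\kappa\binom{|E|}N$ vertices $v$.

(c) The arc contains fewer than $k$ $E$-vertices and ends at a point $\tilde v$ of its cell. Then $\tilde v\in\Gamma_I$ has index at most $j-1$ and $E$-level at most $k$. Since $\tilde v$ and $I'$ determine $v$, this happens for at most $(N+1)V_{j-1}^k(E)$ vertices $v$.

This proves (\ref{charge}).

\medskip
{\bf Step Four: sampling.} Let $E$ contain each of $1,\dots,m$ independently with probability $\rho\in(0,1]$, and let $W_j(\rho)$ be the expectation of $V_j^0(E)$. Let $k\ge2$, and keep each element of $E$ with probability $1/k$. A vertex counted by $V_j^k(E)$ survives and has level $0$ with probability at least $k^{-N-1}(1-1/k)^k\ge\frac14k^{-N-1}$. Therefore
\begin{equation}\label{thin}
\mathbb E\,V_j^k(E)\le4k^{N+1}W_j(\rho/k).
\end{equation}
Put $Y_j=\sup_\rho(\rho m)^{-N-\theta}W_j(\rho)$. Since $W_j(\rho)\le\kappa(\rho m)^{N+1}$, this is finite, and the range $\rho m\le1$ contributes at most $\kappa$. Taking expectations in (\ref{charge}) and using (\ref{thin}), we get
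\[
Y_j\le\C\big(1+k^{-\theta}Y_\kappa+kY_{j-1}\big)\quad\text{for every integer }k\ge2,\qquad Y_{-1}=0 .
\]
By induction on $j$, for each $\delta>0$ there is a constant $\C_{j,\delta}$ with $Y_j\le\delta Y_\kappa+\C_{j,\delta}$. Indeed, choose $k$ with $\C k^{-\theta}\le\delta/2$, and use the statement for $j-1$ with $\delta/(2\C k)$. Taking $j=\kappa$ and $\delta=\frac12$ gives $Y_\kappa\le\C$. Now (\ref{thin}) with $\rho=1$, together with (\ref{sets}), proves the lemma. \qed

\noindent{\bf Proof of the Principal Lemma:} Fix $\theta\in(0,1)$, to be chosen small. Put
\[
S_x=\{y:h(x,y)>\lambda\},\qquad\xi=\lambda^{-1+\theta},\qquad\delta=\lambda^{-1-\theta}.
\]
The mass of $\pi$ is at most $1$, so $\int\nu(S_x)\,d\mu\le1/\lambda$. Hence $X_0=\{x:\nu(S_x)>\xi\}$ has $\mu(X_0)\le\lambda^{-\theta}$.

We bound the packing number of the remaining sets by Dudley's sampling argument \cite{D}. Packings are used in a similar way for incidence bounds in \cite{FPSSZ}. Let $S^1,\dots,S^M$, $M\ge2$, be among the $S_x$ with $x\notin X_0$, and suppose $\nu(S^i\triangle S^{i'})>\delta$ for $i\ne i'$. Draw $m=\lceil3\delta^{-1}\log M\rceil$ independent points $y_1,\dots,y_m$ with law $\nu$.

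With probability at least $1-\frac12M^2e^{-\delta m}\ge\frac34$, the $S^i$ have distinct traces on the sample. By Markov's inequality, each $S^i$ contains more than $4\xi m$ sample points with probability at most $\frac14$. So with probability at least $\frac12$, fewer than half of them do. For some sample we thus obtain at least $M/2$ distinct traces with at most $4\xi m$ elements.

These traces are of the form in Lemma \ref{env}, for the tame function
\[
F\big(x,(y,\beta,T)\big)=\beta\min\{K(x,y),T\}
\]
and the parameters $z_i=(y_i,b(y_i),T)$. It follows that
\[
M\le\C(\xi m)^{N+1}m^{N+\theta}\le\C\lambda^{N+(3N+4)\theta}(\log M)^{2N+2},
\]
and hence $M\le\C\lambda^{N+(3N+5)\theta}$.

Take a maximal such family; the last bound is trivial if $M<2$. Partition the complement of $X_0$ into Borel sets $X_1,\dots,X_M$ such that $\nu(S_x\setminus S^i)\le\delta$ for $x\in X_i$. By (\ref{coupling}) and H\"older's inequality,
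\begin{align*}
\pi\{\lambda<h\le2\lambda\}&\le\pi(X_0\times\R^N)+\sum_{i=1}^M\pi(X_i\times S^i)+2\lambda\delta\\
&\le\lambda^{-\theta/q'}+M^{1/q}\xi^{1/p}+2\lambda^{-\theta}.
\end{align*}
The middle term is at most $\C$ times $\lambda$ to the power $\frac{N+(3N+5)\theta}q-\frac{1-\theta}p$. Since $q>Np$, this power is negative for small $\theta$. Summing over $\lambda,2\lambda,4\lambda,\dots$ gives (\ref{decay}). \qed

\section{Proof of Theorem B*}

Condition 3 implies condition 4, because (\ref{strip}) holds for some $p<q$. Condition 4 implies condition 2 by Proposition \ref{lattice}, and condition 2 implies condition 1 by Proposition \ref{curve}. It remains to show that condition 1 gives $\|K\|\le\C\A^\sharp(K)$ for $p<q$.

For an affine function $\ell_i$ we have $\ell_i(x-y)=s-t$ with $s=\ell_i(x)$ and $t=\ell_i(y)-\ell_i(0)$. So $|\ell_i(x-y)|$ is splittable by Lemma \ref{split}. Taking sums and products, every kernel $P_\ell(x-y)$ is splittable. Since $\min\{K_1,K_2\}\approx(K_1^{-1}+K_2^{-1})^{-1}$, (\ref{type}) shows that each $|P_j(x-y)|$ is splittable. Hence so is $|P_j(x-y)|+\eta$, with a function $\Lambda(\cdot)$ independent of $\eta>0$.

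By monotone convergence, it suffices to bound the norm of
\[
K_\eta(x,y)=\prod_j\big(|P_j(x-y)|+\eta\big)^{-s_j}
\]
by $\C\A^\sharp(K)$ uniformly in $\eta$, when $\omega,\sigma$ are finite nonzero measures carried by a ball. In that case $0<\|K_\eta\|<\infty$. Form the coupling (\ref{gibbs}) for $K_\eta$. Split each factor with error $1/4n$ and intersect the rectangles. At most $\Lambda^n$ rectangles then carry $\pi$-mass at least $\frac14$, where $\Lambda$ depends only on $K,p,q$. So there is a bounded rectangle $A\times B$ with $\pi(A\times B)\ge\frac14\Lambda^{-n}$ on which
\[
a_j(x)b_j(y)\le|P_j(x-y)|+\eta\le\Lambda\,a_j(x)b_j(y),\qquad j=1,\dots,n .
\]
The second inequality shows that $a_j$ and $b_j$ are bounded below on $A$ and $B$. We may therefore apply Lemma \ref{john} to the vectors $\Phi_j(x)/a_j(x)$ and $\Psi_j(y)/(\Lambda b_j(y))$. It gives $G_j$ with $|G_j\Phi_j|\le a_j$ on $A$ and $|G_j^{-T}\Psi_j|\le\sqrt{r_j}\,\Lambda\,b_j$ on $B$. Thus on $A\times B$,
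\[
K_\eta(x,y)\le\prod_j\big(a_j(x)b_j(y)\big)^{-s_j}\le\C\prod_j|G_j\Phi_j(x)|^{-s_j}\prod_j|G_j^{-T}\Psi_j(y)|^{-s_j}.
\]
By H\"older's inequality,
\[
\tfrac14\Lambda^{-n}\|K_\eta\|\le\iint_{A\times B}K_\eta(x,y)\,g(x)f(y)\,d\omega\,d\sigma\le\C\,\A^\sharp(K).
\]
\qed

\noindent{\bf Proof of (\ref{rect}):} The right side is at most $\A(K)$. For the converse, take $P_i(z)=|z_i|^2$ and $s_i=(N_i-\alpha_i)/2$. Given $G_i$, put $u=|G_i\Phi_i|^{1/2}$ and $v=|G_i^{-T}\Psi_i|^{1/2}$. These functions have positive infima, and $u(x)v(y)\ge|x_i-y_i|$. Multiplying $G_i$ by a scalar does not change the product in (\ref{sharp}), so we may assume $\inf u=\inf v=\sqrt h$.

Pick $x^0,y^0$ with $u(x^0),v(y^0)\le2\sqrt h$, and let $c=x_i^0$. Then $|c-y_i^0|\le4h$, and
\[
u(x)\ge\frac{|x_i-y_i^0|}{2\sqrt h},\qquad v(y)\ge\frac{|y_i-c|}{2\sqrt h}.
\]
Hence $7u(x)\ge u_{c,h}(x_i)$ and $3v(y)\ge u_{c,h}(y_i)$. So $\A^\sharp(K)$ is at most a constant times the right side of (\ref{rect}). \qed

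\begin{remark}
The bound $\|K\|\le\C\A(K)$ holds for every splittable kernel. Indeed, form (\ref{gibbs}) for $\min\{K,T\}$ and finite measures, and take a rectangle of $\pi$-mass at least $\C^{-1}$ on which $K$ is split. There $K$ is not $0$. If it is $\infty$, then $\A(K)=\infty$; otherwise H\"older's inequality applies as above. For $p<q$ this covers all kernels built from $|\ell(x-y)|$ and $\one_{\ell(x-y)>0}$, with $\ell$ affine, by sums, products and real powers. Examples are fractional integrals adapted to Zygmund dilations and rectangular Hardy operators in any dimension.
\end{remark}

\section{Proof of Theorem B**}

Condition 2 implies condition 3, which implies condition 1 by Proposition \ref{triangle}. For the remaining implication we use a theorem of Chernikov and Starchenko \cite[Theorem 3.1]{CS}. It extends earlier results of Alon, Pach, Pinchasi, Radoi\v ci\'c and Sharir, and of Basu.

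\medskip
\noindent{\bf Theorem C: Chernikov and Starchenko (2018)} {\it Let $E\subset\R^k\times\R^l$ be tame. There are $\delta>0$ and two tame families of sets with the following property. For any Borel probability measures $\mu,\nu$, the families have members $A,B$ with $\mu(A),\nu(B)\ge\delta$ such that $A\times B$ is contained in $E$ or disjoint from $E$.}

\medskip
The result is stated in \cite{CS} for generically stable measures in distal structures. O-minimal structures are distal. Borel probability measures are generically stable in them, because by the Vapnik--Chervonenkis theorem they are approximated by empirical measures uniformly on each tame family. See \cite[section 2]{CS}.

We need the following consequence. If $(\mu\times\nu)(E)\ge\ve$, then $E$ contains a rectangle with $\mu(A)\nu(B)\ge c(E,\ve)>0$. To see this, remove the rectangle given by Theorem C, and repeat on the three complementary rectangles with the conditional measures. After $m$ rounds we have removed at most $3^m$ rectangles, and the remainder has measure at most $(1-\delta^2)^m$. Once this is below $\ve/2$, one of the removed rectangles lies in $E$ and has measure at least $3^{-m}\ve/2$.

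Assume condition 1. Transposing the kernel replaces $(p,q)$ by $(q',p')$, so we may assume $q>Np$. By monotone convergence, it suffices to bound the norm of $K_T=\min\{K,T\}$ uniformly in $T$, for finite measures. We may assume $\|K_T\|>0$. The coupling (\ref{gibbs}) for $K_T$ has the density
\[
h(x,y)=\|K_T\|^{-1}g(x)^{1-q'}K_T(x,y)\,f(y)^{1-p}
\]
with respect to $\mu\times\nu$, where a factor is taken to be $0$ if $f$ or $g$ vanishes. By the Principal Lemma there is $\lambda$, depending only on $K,p,q$, with $\pi\{h>\lambda\}\le\frac18$. Also $\pi\{h\le\frac18\}\le\frac18$. Since $\pi$ has mass at least $\frac12$,
\begin{equation}\label{dense}
(\mu\times\nu)\big\{h>\tfrac18\big\}\ge\frac1{4\lambda}.
\end{equation}
Put $a=\frac18\|K_T\|\,g^{q'-1}$ and $b=f^{p-1}$. Wherever $h>\frac18$ we have $a(x)b(y)\le K(x,y)$. Consider the tame set
\begin{equation}\label{E}
E=\big\{\big((x,s),(y,t)\big):s,t\ge0,\ st\le K(x,y)\big\},
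\end{equation}
and the images of $\mu,\nu$ under $x\mapsto(x,a(x))$ and $y\mapsto(y,b(y))$. By (\ref{dense}) and the consequence of Theorem C, there are Borel sets $A,B\subset\R^N$ with $\mu(A),\nu(B)\ge\C^{-1}$ such that $a(x)b(y)\le K(x,y)$ on all of $A\times B$. Therefore
\[
\A(K)\ge\|a\one_A\|_{L^q(\omega)}\|b\one_B\|_{L^{p'}(\sigma)}=\tfrac18\|K_T\|\,\mu(A)^{1/q}\nu(B)^{1/p'}\ge\C^{-1}\|K_T\| .
\]
\qed

\begin{remark}
For a tame kernel, the supremum in (\ref{A}) can be restricted to one finite-dimensional tame family of minorants at the cost of a constant, as in (\ref{tails}). Apply Theorem C to (\ref{E}). To each pair of members with $A\times B\subset E$ and each $T>0$, attach $a_A(x)=\sup\big(\{0\}\cup\{s\le T:(x,s)\in A\}\big)$ and the analogous function $b_B$. These pairs form a tame family of minorants. Now let $(a,b)$ be any minorant bounded by $T$, with finite nonzero norms. Push the normalized measures $a^qd\omega$ and $b^{p'}d\sigma$ to the graphs of $a$ and $b$. Then $E$ has full measure, so the rectangle given by Theorem C lies in $E$. For this rectangle, $\|a_A\|_{L^q(\omega)}\ge\delta\|a\|_{L^q(\omega)}$ and $\|b_B\|_{L^{p'}(\sigma)}\ge\delta\|b\|_{L^{p'}(\sigma)}$.
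\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{BCSTT} A. Basit, A. Chernikov, S. Starchenko, T. Tao and C.-M. Tran, {\it Zarankiewicz's problem for semilinear hypergraphs}, arXiv:2009.02922.
\bibitem{CS} A. Chernikov and S. Starchenko, {\it Regularity lemma for distal structures}, J. Eur. Math. Soc. {\bf20} (2018); arXiv:1507.01482.
\bibitem{CK} M. Christ and A. Kiselev, {\it Maximal functions associated to filtrations}, J. Funct. Anal. {\bf179} (2001).
\bibitem{ClSh} K. L. Clarkson and P. W. Shor, {\it Applications of random sampling in computational geometry, II}, Discrete Comput. Geom. {\bf4} (1989).
\bibitem{DM} L. van den Dries and C. Miller, {\it Geometric categories and o-minimal structures}, Duke Math. J. {\bf84} (1996).
\bibitem{D} R. M. Dudley, {\it Central limit theorems for empirical measures}, Ann. Probab. {\bf6} (1978).
\bibitem{E} G. Elekes, {\it Sums versus products in number theory, algebra and Erd\H os geometry}, in Paul Erd\H os and his Mathematics II, Bolyai Soc. Math. Stud. {\bf11} (2002).
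\bibitem{FPSSZ} J. Fox, J. Pach, A. Sheffer, A. Suk and J. Zahl, {\it A semi-algebraic version of Zarankiewicz's problem}, J. Eur. Math. Soc. {\bf19} (2017).
\bibitem{HS} D. Halperin and M. Sharir, {\it New bounds for lower envelopes in three dimensions, with applications to visibility in terrains}, Discrete Comput. Geom. {\bf12} (1994).
\bibitem{HL} G. H. Hardy and J. E. Littlewood, {\it Some properties of fractional integrals I}, Math. Z. {\bf27} (1928).
\bibitem{L} W. Littman, {\it $L^p$--$L^q$ estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. {\bf23} (1973).
\bibitem{O} R. Oinarov, {\it Two-sided norm estimates for certain classes of integral operators}, Proc. Steklov Inst. Math. {\bf204} (1994).
\bibitem{SaWa} E. Sawyer and Z. Wang, {\it Weighted inequalities for product fractional integrals}, arXiv:1702.03870.
\bibitem{SaWa2} E. Sawyer and Z. Wang, {\it The theta bump condition for product fractional integrals}, arXiv:1803.09500.
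\bibitem{SaWh} E. Sawyer and R. L. Wheeden, {\it Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. {\bf114} (1992).
\bibitem{S} M. Sharir, {\it Almost tight upper bounds for lower envelopes in higher dimensions}, Discrete Comput. Geom. {\bf12} (1994).
\bibitem{SW} E. M. Stein and G. Weiss, {\it Fractional integrals on $n$-dimensional Euclidean space}, J. Math. Mech. {\bf7} (1958).
\bibitem{SU} V. D. Stepanov and E. P. Ushakova, {\it On weighted Hardy inequality with two-dimensional rectangular operator -- extension of the E. Sawyer theorem}, arXiv:2009.06713.
\bibitem{TY} H. Tanaka and K. Yabuta, {\it The $n$-linear embedding theorem for dyadic rectangles}, arXiv:1710.08059.
\bibitem{W} Z. Wang, {\it Stein-Weiss inequality on product spaces}, arXiv:1807.01018.
\end{thebibliography}

\end{document}
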